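\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\VV}{\mathcal{V}}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\init}{in}
\numberwithin{equation}{section}

\title[The Tangent Cone theorem for $3$-manifolds]
{An elementary proof of the Tangent Cone theorem for $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The first resonance variety of a space contains the tangent cone to its
first characteristic variety. For closed, orientable $3$-manifolds, Suciu
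gave criteria for equality, which he deduced from theorems of McMullen and
Turaev on the Alexander polynomial. We prove these criteria directly from the
simplicial cochain complex, using ordinary Poincar\'e duality, one determinant,
and Hurwitz's theorem on zeros of holomorphic functions. The argument
also applies to link complements.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sect:intro}

\subsection{Two jump loci}
\label{intro:loci}

Consider a connected, finite simplicial complex $X$, with cohomology
algebra $A=H^{\bullet}(X,\C)$ and first Betti number $n$. A basis
$e_1,\dots,e_n$ of $H^1(X,\Z)$ identifies $A^1$ with $\C^n$, and the
identity component of the character group of $\pi_1(X)$ with $(\C^*)^n$.
A point $t\in(\C^*)^n$ gives a rank one local system $\C_t$, and a
point $x\in A^1$ gives a differential $\delta_x(u)=xu$ on $A$. Set
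\[
\VV=\{t\in(\C^*)^n \mid H_1(X,\C_t)\ne 0\},\qquad
\RR=\{x\in \C^n \mid H^1(A,\delta_x)\ne 0\}.
\]
Both sets are Zariski closed. The first is the part of the
\emph{characteristic variety} $\VV^1_1(X)$ that lies in the identity
component. The second is the \emph{resonance variety} $\RR^1_1(X)$.

\subsection{The tangent cone}
\label{intro:tc}

The initial form $\init(P)$ of a non-zero Laurent polynomial $P(t)$ is the
lowest non-zero homogeneous term in the Taylor series of $P(\one+x)$.
The \emph{tangent cone} $\TC_{\one}(\VV^1_1(X))=\TC_{\one}(\VV)\subseteq\C^n$
is the common zero set of the forms $\init(P)$, where $P\ne 0$ vanishes on $\VV$.

Libgober \cite{Li} proved that this cone is contained in $\RR$. By work of
Dimca, Papadima, and Suciu \cite{DPS}, the two are equal when $X$ is
$1$-formal, so a strict inclusion is an obstruction to formality.

\subsection{Closed $3$-manifolds}
\label{intro:3m}

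Throughout, $M$ is a closed, connected, oriented $3$-manifold with a fixed
triangulation. We write $\Delta_M$ for its Alexander polynomial, and
$\mu_M(a,b,c)=\langle abc,[M]\rangle$ for its triple cup product form.
For odd $n\ge 3$, this form is \emph{generic}, in the sense of Berceanu
and Papadima \cite{BP}, if the alternating form $\mu_M(c,\cdot,\cdot)$
has rank $n-1$ for some $c\in A^1$. We prove the following theorem
in \S\ref{sect:tc}.

\begin{theorem}
\label{thm:main}
Let $M$ be as above, and let $n=b_1(M)$.
\begin{enumerate}
\item \label{m1}
If $n\le 1$, or if $n\ge 3$ is odd and $\mu_M$ is generic, then
$\TC_{\one}(\VV^1_1(M))=\RR^1_1(M)$.
\item \label{m2}
In all other cases, in particular when $n\ge 2$ is even,
$\TC_{\one}(\VV^1_1(M))=\RR^1_1(M)$ if and only if $\Delta_M=0$.
\end{enumerate}
\end{theorem}

Part \eqref{m1} and the even case of part \eqref{m2} make up Suciu's theorem
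\cite[Theorem 1.1]{Su22}. The odd, non-generic case is listed there as open.
It needs no extra work here, and it can also be extracted from
\cite[\S\S5--6]{Su22}.

\subsection{The proof and its antecedents}
\label{intro:proof}

The only earlier proof we know of, that in \cite{Su22}, finds a global
equation for each variety and then matches the two. McMullen's formula for the
Alexander ideal \cite[Theorem 5.1]{McM} shows that $\Delta_M$ defines $\VV$
away from $\one$. In the generic case, Turaev's theorem
\cite[Theorem III.2.2]{Tu} expresses $\init(\Delta_M)$ through the square of a
Pfaffian attached to $\mu_M$, and the results of \cite{Su20} describe $\RR$ by
that Pfaffian. Libgober's inclusion is used as well.

We use none of these results. Cancelling an acyclic subcomplex of the twisted
cochains leaves a differential on $A$ whose linear part is $\delta_x$
(Lemma \ref{lem:small}). Near any given direction, one determinant decides
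whether such a differential has cohomology in degree $1$
(Lemma \ref{lem:det}). If $\RR\ne\C^n$, this determinant is not identically
zero on the linear part, so its zeros persist when the higher-order terms are
restored. This gives $\TC_{\one}(\VV)=\RR$. The Alexander polynomial enters only
when $\RR=\C^n$, and only through its definition.

The ingredients have precedents. Lemma \ref{lem:small} is an elementary
instance of homotopy transfer, which Budur and Rubi\'o \cite{BR} applied to
jump loci. For minimal CW-complexes it is the linearization theorem of Papadima
and Suciu \cite{PS}; see also \cite{Su26}. Our determinant is a
coordinate-free version of the minors studied by Turaev in \cite[Chapter III]{Tu},
and reading a tangent cone off the linear part of a matrix is a classical
device, as in Kempf's work on theta divisors \cite{Ke}.
Lemmas \ref{lem:alex} and \ref{lem:parity} are known, and we include their short
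proofs. Our contribution is the local argument that joins these pieces, in which
the determinant is never factored or compared with $\Delta_M$.

\section{Characteristic varieties}
\label{sect:cv}

In this section, $X$ is any connected, finite simplicial complex.

\subsection{Twisted cochains}
\label{subsec:twisted}

Order the vertices of $X$, and let $(C,d)$ be its simplicial cochain complex
over $\C$, with the usual cup product. Represent each $e_i$ by an integral
cocycle. For $t\in(\C^*)^n$, let $w_t$ be the $1$-cochain with value
$\prod_i t_i^{e_i(\sigma)}$ on an edge $\sigma$. It gives parallel transport
in $\C_t$, so the dual of the chain complex with coefficients in $\C_t$ is
$C$, with differential
\begin{multline*}
(d_tu)(v_0\dots v_{k+1})=w_t(v_0v_1)\,u(v_1\dots v_{k+1})\\
+\sum_{i\ge 1}(-1)^i u(v_0\dots\widehat{v_i}\dots v_{k+1}).
\end{multline*}
Thus $t\in\VV$ if and only if $H^1(C,d_t)\ne 0$, and
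\begin{equation}
\label{eq:dt}
d_tu=du+(w_t-1)\cup u,\qquad w_{\one+x}-1=\sum_i x_ie_i+O(|x|^2).
\end{equation}
(The opposite convention for monodromy exchanges $t$ and $t^{-1}$.
This multiplies the tangent cone by $-1$, and so does not change it.)

\subsection{A differential on cohomology}
\label{subsec:small}

By a \emph{differential} on $A$ we mean a linear map $D\colon A\to A$ of
degree $1$ with $D^2=0$; no Leibniz rule is required.

\begin{lemma}
\label{lem:small}
There is a Laurent polynomial $h$ with $h(\one)\ne 0$, and a family of
differentials $D_t$ on $A$ with matrix entries in
$\C[t_1^{\pm1},\dots,t_n^{\pm1},1/h]$, such that
\begin{enumerate}
\item \label{s1}
when $h(t)\ne 0$, we have $t\in\VV$ if and only if $H^1(A,D_t)\ne 0$;
\item \label{s2}
$D_{\one+x}=\delta_x+O(|x|^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
View $A$ as a graded subspace of $C$ consisting of representative cocycles, and
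let $L\subseteq C$ be a graded complement to $\ker d$. The map
\[
A\oplus L\oplus L\longrightarrow C,\qquad (u,l,l')\longmapsto u+l+d_tl',
\]
is an isomorphism at $t=\one$. Let $h(t)$ be its determinant in fixed bases.
If $h(t)\ne0$, then $C=A\oplus L\oplus d_tL$ and $d_t$ is injective on $L$.
Hence $L\oplus d_tL$ is an acyclic subcomplex of $(C,d_t)$. The quotient
complex is $A$ with differential $D_t=p_t\circ d_t$, where $p_t\colon C\to A$ is the
projection along $L\oplus d_tL$. This proves \eqref{s1}, and Cramer's rule gives
the assertion about the entries.

For $u\in A$ we have $du=0$, so \eqref{eq:dt} yields
\[
D_{\one+x}u=p_{\one}\Big(\sum_i x_ie_i\cup u\Big)+O(|x|^2).
\]
Since $p_{\one}$ takes each cocycle to its class, \eqref{s2} follows.
\end{proof}

\subsection{Vanishing of the Alexander polynomial}
\label{subsec:alex}

Choose a presentation of $\pi_1(X)$ with $m$ generators and $r\ge m$ relators,
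and let $J(t)$ be its matrix of Fox derivatives, mapped to
$\Z[t_1^{\pm1},\dots,t_n^{\pm1}]$. This matrix presents the Alexander module.
The \emph{Alexander polynomial} $\Delta_X$ is the greatest common divisor of
its minors of size $m-1$. The next lemma is standard; compare \cite{Hi}.

\begin{lemma}
\label{lem:alex}
For $n\ge 1$, we have $\TC_{\one}(\VV)=\C^n$ if and only if $\Delta_X=0$.
\end{lemma}

\begin{proof}
The group $H_1(X,\C_t)$ is the middle homology of the twisted chain complex
$\C^r\xrightarrow{J(t)}\C^m\to\C$ of the presentation. For $t\ne\one$ the second
map is onto, so $t\in\VV$ exactly when all minors of size $m-1$ vanish at $t$.
If $\Delta_X=0$, then $\VV$ contains every $t\ne\one$. No non-zero
Laurent polynomial then vanishes on $\VV$, and $\TC_{\one}(\VV)=\C^n$.
Otherwise, some minor $Q$ is non-zero. Then $P=(t_1-1)Q$ vanishes on $\VV$,
and $\TC_{\one}(\VV)\subseteq\{\init(P)=0\}\ne\C^n$.
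\end{proof}

\section{Resonance in dimension three}
\label{sect:res}

Now take $X=M$, and use the orientation to identify $A^3$ with $\C$.
By Poincar\'e duality, the product $A^1\times A^2\to\C$ is a perfect pairing.

\subsection{Generic forms}
\label{subsec:generic}

The two parts of Theorem \ref{thm:main} correspond to $\RR\ne\C^n$ and
$\RR=\C^n$. This is recorded by Dimca and Suciu
\cite[Proposition 5.1 and Remark 5.2]{DS}, who credit the odd case to Papadima.

\begin{lemma}[\cite{DS}]
\label{lem:parity}
We have $\RR\ne\C^n$ if and only if $n\le 1$, or $n\ge 3$ is odd and
$\mu_M$ is generic.
\end{lemma}

\begin{proof}
If $n=0$, then $\RR$ is empty. If $n\ge1$, then $\zero\in\RR$, and a non-zero
class $c$ lies outside $\RR$ exactly when $\delta_c\colon A^1\to A^2$ has rank
$n-1$. By duality, this map has the same rank as the alternating form
$\mu_M(c,\cdot,\cdot)$. The existence of such a class $c$ is therefore automatic
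for $n=1$, impossible for even $n$, and the definition of genericity for
odd $n\ge 3$.
\end{proof}

\subsection{One determinant}
\label{subsec:det}

Given a non-zero class $q\in A^2$, put $U=\{u\in A^1\mid uq=0\}$. By duality,
$U$ and $A^2/\C q$ both have dimension $n-1$; fix a basis of each. For a
differential $D$ on $A$, define the complex numbers
\[
f(D)=\det\big(U\xrightarrow{\ D\ }A^2\to A^2/\C q\big),\qquad
g(D)=\big(D(1)\,q\big)\cdot D(q),
\]
with $f=1$ if $n=1$. Both are homogeneous polynomials in the entries of $D$,
and $g(\delta_x)=(xq)^2$.

\begin{lemma}
\label{lem:det}
If $g(D)\ne 0$, then $H^1(A,D)\ne 0$ if and only if $f(D)=0$.
\end{lemma}

\begin{proof}
Since $D(1)\notin U$, we have $A^1=\C\,D(1)\oplus U$, and so
$H^1(A,D)\cong\ker(D|_U)$. If $Du=\lambda q$, then $\lambda D(q)=D^2u=0$, which
forces $\lambda=0$. Hence $\ker(D|_U)$ is also the kernel of $U\to A^2/\C q$.
\end{proof}

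\section{The Tangent Cone theorem}
\label{sect:tc}

\subsection{Comparing the two cones}
\label{subsec:compare}

We use Hurwitz's theorem \cite[VII.2.5]{Co} in the following form. Suppose
holomorphic functions $\varphi_j$ on the unit disk converge uniformly to a
function $\varphi\not\equiv0$ with $\varphi(0)=0$. Then, for large $j$, there are
zeros $\lambda_j$ of $\varphi_j$ such that $\lambda_j\to0$.

\begin{proposition}
\label{prop:cones}
For $X=M$, we have $\TC_{\one}(\VV)\subseteq\RR$, with equality if $\RR\ne\C^n$.
\end{proposition}

\begin{proof}
The conditions $\zero\in\TC_{\one}(\VV)$, $\one\in\VV$, $n>0$, and
$\zero\in\RR$ are equivalent. So it suffices to consider a class $a\ne\zero$.

\emph{Suppose $a\notin\RR$.} Choose $q$ with $aq\ne0$. By Lemma \ref{lem:det},
$(fg)(\delta_a)\ne 0$. By Lemmas \ref{lem:small}\eqref{s1} and \ref{lem:det},
$(fg)(D_t)=0$ whenever $t\in\VV$ and $h(t)\ne0$. Thus, for large $N$,
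\[
P(t)=h(t)^N\,(fg)(D_t)
\]
is a Laurent polynomial vanishing on $\VV$. Since $fg$ is homogeneous and
$(fg)(\delta_a)\ne0$, Lemma \ref{lem:small}\eqref{s2} gives
$\init(P)(x)=h(\one)^N(fg)(\delta_x)$. This form does not vanish at $a$, so
$a\notin\TC_{\one}(\VV)$.

\emph{Suppose $a\in\RR$ and $\RR\ne\C^n$.} Pick $c\notin\RR$. Both $a$ and $c$
are non-zero, so we may choose $q$ with $aq\ne0$ and $cq\ne0$. For
$|\lambda|\le1$ and large integers $j$, put
\[
x(\lambda)=a+\lambda(c-a),\qquad E_j(\lambda)=j\,D_{\one+x(\lambda)/j}.
\]
By Lemma \ref{lem:small}\eqref{s2}, $E_j(\lambda)\to\delta_{x(\lambda)}$
uniformly in $\lambda$. Hence the holomorphic functions $f(E_j(\lambda))$
converge uniformly to the polynomial $f(\delta_{x(\lambda)})$. By
Lemma \ref{lem:det}, this polynomial vanishes at $\lambda=0$ and not at
$\lambda=1$. Hurwitz's theorem provides $\lambda_j\to0$ with
$f(E_j(\lambda_j))=0$.

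Set $a_j=x(\lambda_j)$, so that $a_j\to a$. Since
$g(E_j(\lambda_j))\to g(\delta_a)\ne0$, Lemma \ref{lem:det} gives
$H^1(A,E_j(\lambda_j))\ne0$ for large $j$. Rescaling a differential does not
affect its cohomology, so $\one+a_j/j\in\VV$ by Lemma \ref{lem:small}\eqref{s1}.
Consequently, if $P\ne0$ vanishes on $\VV$ and $\init(P)$ has degree $k$, then
\[
\init(P)(a)=\lim_{j\to\infty}j^k\,P(\one+a_j/j)=0.
\]
That is, $a\in\TC_{\one}(\VV)$.
\end{proof}

\subsection{Conclusion and discussion}
\label{subsec:conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In case \eqref{m1}, Lemma \ref{lem:parity} gives $\RR\ne\C^n$, and
Proposition \ref{prop:cones} applies. In case \eqref{m2}, Lemma \ref{lem:parity}
gives $\RR=\C^n$, and Lemma \ref{lem:alex} applies.
\end{proof}

\begin{remark}
\label{rem:heis}
Genericity serves only to keep the limit function in Hurwitz's theorem from
vanishing identically. Without it, the zeros need not persist. For the
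Heisenberg nilmanifold, $\RR=\C^2$ while $\TC_{\one}(\VV)=\{\zero\}$;
see \cite[\S7.3]{Su22}.
\hfill$\Diamond$
\end{remark}

\section{Link complements}
\label{sect:links}

The problem that closes \cite{Su22} asks, among other things, when
$\TC_{\one}(\VV)=\RR$ holds for a link complement. The same argument gives
a criterion.

\begin{corollary}
\label{cor:links}
Let $X$ be the exterior of a link in $S^3$ with $n\ge1$ components. Then
$\TC_{\one}(\VV^1_1(X))=\RR^1_1(X)$ if and only if $\RR^1_1(X)\ne\C^n$ or
$\Delta_X=0$.
\end{corollary}

\begin{proof}
Alexander duality gives $\dim A^1=n$ and $\dim A^2=n-1$. In place of $q$, take
a non-zero linear form $\ell$ on $A^1$, and set $U=\ker\ell$,
$f(D)=\det(D\colon U\to A^2)$, and $g(D)=\ell(D(1))$. Lemma \ref{lem:det}
remains true, by the first sentence of its proof. The proof of
Proposition \ref{prop:cones} then applies with $\ell(a)$ and $\ell(c)$ in place of
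$aq$ and $cq$, and settles the case $\RR\ne\C^n$. The case $\RR=\C^n$ is
Lemma \ref{lem:alex}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} B.~Berceanu and S.~Papadima,
\emph{Cohomologically generic $2$-complexes and $3$-dimensional Poincar\'e
complexes}, Math. Ann. \textbf{298} (1994), 457--480.

\bibitem{BR} N.~Budur and M.~Rubi\'o,
\emph{$L$-infinity pairs and applications to singularities},
Adv. Math. \textbf{354} (2019), 106754; arXiv:1804.06672.

\bibitem{Co} J.~B.~Conway,
\emph{Functions of one complex variable}, 2nd ed.,
Grad. Texts in Math., vol.~11, Springer, 1978.

\bibitem{DPS} A.~Dimca, S.~Papadima, and A.~I.~Suciu,
\emph{Topology and geometry of cohomology jump loci},
Duke Math. J. \textbf{148} (2009), 405--457; arXiv:0902.1250.

\bibitem{DS} A.~Dimca and A.~I.~Suciu,
\emph{Which $3$-manifold groups are K\"ahler groups?},
J. Eur. Math. Soc. \textbf{11} (2009), 521--528; arXiv:0709.4350.

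\bibitem{Hi} E.~Hironaka,
\emph{Alexander stratifications of character varieties},
Ann. Inst. Fourier (Grenoble) \textbf{47} (1997), 555--583.

\bibitem{Ke} G.~Kempf,
\emph{On the geometry of a theorem of Riemann},
Ann. of Math. (2) \textbf{98} (1973), 178--185.

\bibitem{Li} A.~Libgober,
\emph{First order deformations for rank one local systems with a non-vanishing
cohomology}, Topology Appl. \textbf{118} (2002), 159--168.

\bibitem{McM} C.~T.~McMullen,
\emph{The Alexander polynomial of a $3$-manifold and the Thurston norm on
cohomology}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{35} (2002), 153--171.

\bibitem{PS} S.~Papadima and A.~I.~Suciu,
\emph{The spectral sequence of an equivariant chain complex and homology with
local coefficients}, Trans. Amer. Math. Soc. \textbf{362} (2010), 2685--2721;
arXiv:0708.4262.

\bibitem{Su20} A.~I.~Suciu,
\emph{Poincar\'e duality and resonance varieties},
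Proc. Roy. Soc. Edinburgh Sect. A \textbf{150} (2020), 3001--3027.

\bibitem{Su22} A.~I.~Suciu,
\emph{Cohomology jump loci of $3$-manifolds},
Manuscripta Math. \textbf{167} (2022), 89--123; arXiv:1901.01419.

\bibitem{Su26} A.~I.~Suciu,
\emph{Koszul modules, holonomy Lie algebras, and resonance of groups and CDGAs},
preprint (2026), arXiv:2604.24986.

\bibitem{Tu} V.~Turaev,
\emph{Torsions of $3$-dimensional manifolds},
Progr. Math., vol.~208, Birkh\"auser, 2002.

\end{thebibliography}

\end{document}
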